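# Data Fusion Trees for Detection: How Well Can They Be Designed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the design of a binary detection network whose $n$ nodes form an arbitrary tree, make conditionally independent observations, and send messages from a fixed finite alphabet. For bounded likelihood ratios and every $\epsilon>0$, we give a polynomial-time algorithm that finds a strategy whose error probability is within a factor $e^{\epsilon n}$ of the global optimum, under either the Neyman-Pearson or the Bayesian criterion. The optimal error exponent can therefore be computed and approached on every architecture, whatever its height and degrees, and without assuming identical sensors. Essentially no finer guarantee is possible: for every $\eta>0$, a factor $\exp(n^{1-\eta})$ is NP-hard to achieve, already for height two and 1-bit messages. Two classes of architectures allow more. Trees of bounded degree admit a fully polynomial approximation scheme. The Bayesian parallel configuration admits a polynomial approximation scheme, but no fully polynomial one unless P = NP, and its exact solution is NP-hard even for identical sensors.

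## I. Introduction

The form of an optimal decentralized detection strategy has long been known, but an efficient way of finding one has not. This paper determines how closely the optimum of a tree network can be approached in polynomial time, and how the answer depends on the architecture.

The problem was posed by Tenney and Sandell [2] for the parallel configuration, and by Ekchian and Tenney [3] for trees. When the observations are conditionally independent, likelihood ratio quantizers are optimal [4]. Their thresholds are coupled, however. Exhaustive search takes time exponential in the number of nodes, and iterative methods [5], [6] guarantee only person-by-person optimality.

Tsitsiklis and Athans [7] proved that the design problem is NP-complete for *dependent* observations. For independent observations, computing the total variation distance between the two hypotheses is #P-complete [8], although it can be approximated efficiently [9]. These last two results concern the evaluation of a fixed system. We know of no earlier hardness result for the choice of quantizers under conditional independence, and of no polynomial-time method with a global guarantee for general trees.

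The field has turned instead to error exponents. The parallel configuration with independent, identically distributed (i.i.d.) observations is treated in [10]. Tay, Tsitsiklis and Win [1] showed that its Neyman-Pearson exponent is retained by any tree of bounded height in which almost all nodes are leaves. They suggested that large networks are tractable only at the level of exponents, and asked for the optimal performance when the height is unbounded. Results in that direction concern special architectures, mainly tandems [11] and regular trees [12], [13].

We answer their question algorithmically, and we prove their suggestion in a precise sense. On every tree, a strategy whose error exponent is within $\epsilon$ of the optimum can be constructed in polynomial time. On the other hand, the optimal error probability cannot be approximated within $\exp(n^{1-\eta})$ unless P = NP. Conditional independence therefore does not make exact design tractable, even in the parallel configuration.

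Our algorithms trim lists of partial solutions, as in [16], and round likelihood ratios, as in [9]. The closest optimization results are those of Li and Deshpande [14], who use Fourier methods, and Li and Yuan [15]. They optimize an expected utility of a sum up to an *additive* error, which gives no information about an exponentially small probability.

Two further difficulties arise in a tree. Losses accumulate over an unbounded number of levels, and the Type I constraint must nevertheless be met exactly. We handle them with a reliability inequality, an approximate log-concavity property of sums, and a refinement of the heavy-light decomposition [17].

Section II describes the model, and Section III states the results. Section IV develops tools for comparing tests. The algorithms are in Section V and the hardness proofs in Section VI. Section VII concludes.

## II. Problem Formulation

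### A. Tree Networks

The network is a directed tree $T$ with $n\ge2$ nodes and root $f$, the fusion center. Let $\partial v$ be the set of immediate predecessors of $v$, and let $d_v=|\partial v|$. Let $n_v$ be the number of nodes in the subtree rooted at $v$, including $v$. The *parallel configuration* is the tree of height one.

Node $v$ observes a finite-valued random variable $X_v$, which is constant if $v$ is a pure relay. Under each hypothesis $H_j$, $j=0,1$, the observations are independent, but need not be identically distributed. We write $\mathbb P_j$ and $\mathbb E_j$ for probability and expectation under $H_j$. For a finite-valued $Y$, we write $L_Y$ for the log-likelihood ratio $\log(\mathbb P_1(Y=y)/\mathbb P_0(Y=y))$, evaluated at $y=Y$.

### B. Strategies

The input of node $v$ is $Z_v=(X_v,(Y_u)_{u\in\partial v})$. Each $v\ne f$ maps its input to a message $Y_v\in\{1,\dots,m\}$, and $f$ maps its input to a decision. Nodes may randomize independently of each other. A *strategy* specifies all of these maps.

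A *log-likelihood ratio quantizer* (LLRQ) reports which of at most $m$ intervals contains $L_{Z_v}$. We use the standard fact [4] that any nonnegative combination of the two error probabilities is minimized by a strategy in which the leaves use deterministic LLRQs. Indeed, once the other nodes are fixed, the cost of assigning an input to a symbol is proportional to an affine function of the input's likelihood ratio. A constant LLRQ is never better than a nonconstant one.

## III. The Design Problem

Let $\beta^*(T,\alpha)$ be the least Type II error probability among strategies whose Type I error probability is at most $\alpha$. Given positive priors $\pi_0,\pi_1$, let $P_e^*(T)$ be the least overall error probability.

An instance consists of $T$, the rational probability mass functions of the observations, and either $\alpha$ or the priors. Its length in bits is $N$. A design algorithm returns a strategy together with its error probabilities.

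### A. A Motivating Example

We will twice use the following construction. Take finitely many points $(p_i,q_i)\in(0,1)^2$ on a strictly concave curve through $(0,0)$ and $(1,1)$. Use the increments of the resulting polygon as the probabilities of an observation under $H_0$ and $H_1$. Its likelihood ratios are the slopes of the polygon. Its nonconstant 1-bit LLRQs correspond to the given points: the $i$th sends a 1 with probability $p_i$ under $H_0$ and $q_i$ under $H_1$.

**Example 1.** In the NP-complete problem Exact Cover by 3-Sets [20], we are given triples $A_i\subset\{1,\dots,3r\}$ and must find $r$ of them that partition the ground set. The integers
$$N_j=1+(100r^2+j)(3r)!,\qquad 0\le j\le 3r,$$
are pairwise coprime, since a common prime factor of two of them would divide $(3r)!$. Put
$$y_i=\frac12\prod_{j\in A_i}\frac{N_j}{N_0},\qquad z_0=2^{-r}\prod_{j=1}^{3r}\frac{N_j}{N_0}.$$

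Consider $r$ i.i.d. sensors in parallel, with $m=2$, the points $(p_i,q_i)=(y_i^2,y_i)$, and $\pi_1/\pi_0=2z_0$. The fusion center observes nothing. All likelihood ratios lie in $[1/2,2]$.

Let $z$ be the product of the values $y_i$ chosen by the sensors. A product of at most $3r$ ratios $N_j/N_0$ lies in $[1,1.1]$. Hence, if all sensors send a 1, the posterior odds of $H_1$ are $2z_0/z\in(1,2.2]$. Each 0 multiplies these odds by $y_i/(1+y_i)<0.36$. The optimal fusion rule therefore declares $H_1$ exactly when all messages are 1, and its error probability is
$$\pi_0z^2+\pi_1(1-z)=\pi_1-\pi_0z_0^2+\pi_0(z-z_0)^2.$$
By coprimality, $z=z_0$ if and only if the chosen triples form an exact cover. Thus optimal design is NP-hard, although the sensors are identical and each choice of quantizers is easy to evaluate. $\square$

### B. Assumptions

**Assumption 1.** The alphabet size $m\ge2$ is fixed, and $|L_{X_v}|\le B$ for all $v$, where $B$ is a fixed positive integer.

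The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $m$ and $B$. We take $1/\epsilon$ to be an integer greater than one.

### C. Main Results

**Theorem 1.** Suppose that Assumption 1 holds. For the Neyman-Pearson criterion, suppose that $0<\alpha\le1-\epsilon$.

1. For every tree, one can construct in time $N^{O(1/\epsilon)}$ a strategy with Type I error probability at most $\alpha$ and Type II error probability at most $e^{\epsilon n}\beta^*(T,\alpha)$. In the same time, one can construct a strategy with Bayesian error probability at most $e^{\epsilon n}P_e^*(T)$.
2. For trees of bounded degree, $e^{\epsilon n}$ can be replaced by $1+\epsilon$, in time polynomial in $N$ and $1/\epsilon$.
3. For the parallel configuration, one can construct a strategy with Bayesian error probability at most $(1+\epsilon)P_e^*(T)$ in time polynomial in $N$, for each fixed $\epsilon$.

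**Theorem 2.** Let $m=2$ and $B=27$, and let only the leaves make observations.

1. Optimal Bayesian design of the parallel configuration is NP-hard, even for i.i.d. sensors.
2. Unless P = NP, no algorithm approximates $P_e^*$ for all parallel configurations within a factor $1+\epsilon$ in time polynomial in $N$ and $1/\epsilon$.
3. Unless P = NP, there is no $\eta>0$ for which a polynomial-time algorithm approximates $P_e^*$ for all trees of height two within a factor $\exp(n^{1-\eta})$.

Parts 2 and 3 also hold for $\beta^*(T,\alpha)$, with $\alpha$ part of the input.

In particular, for any sequence of trees, Theorem 1 determines $n^{-1}\log\beta^*$ and $n^{-1}\log P_e^*$ within $\epsilon$ at every $n$, and supplies strategies attaining the computed values.

Parts 1 and 2 of Theorem 1 are proved in Sections V-A to V-D, and part 3 in Section V-E. Part 1 of Theorem 2 is Example 1. Its other parts follow from Propositions 2 and 3.

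## IV. Comparing Tests

Let $\beta_Y(a)$ be the least Type II error probability of a test based on $Y$ with Type I error probability at most $a$. Thus $\beta_Y(a)=0$ for $a\ge1$. The *breakpoints* of $Y$ are the numbers $\mathbb P_0(L_Y\ge t)$, where $t$ ranges over the values of $L_Y$. A message has at most $m-1$ breakpoints other than 1.

For a finite-valued real statistic $S$, define the randomized $p$-value
$$U_S=\mathbb P_0(S>t)+\xi\,\mathbb P_0(S=t)\quad\text{on the event }\{S=t\},$$
where $\xi$ is an independent uniform variable on $(0,1]$. Under $H_0$, $U_S$ is uniform. Put
$$S^\downarrow(u)=\max\{t:\mathbb P_0(S\ge t)\ge u\},\qquad I_S(a)=\mathbb E_0[e^S;\,U_S>a]=\int_{\min(a,1)}^1e^{S^\downarrow(u)}\,du.$$
The Neyman-Pearson lemma gives $\beta_Y=I_{L_Y}$. Consequently, if $S$ is a function of $Y$ with $L_Y\le S\le L_Y+x$, then
$$\mathbb P_1(U_S>a)\le I_S(a)\le e^x\beta_Y(a).\tag{1}$$

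### A. Trading Type II Error for Type I Error

For an observation $X$, the slopes of $\beta_X$ on $[0,1]$ lie in $[-e^B,-e^{-B}]$. For $\gamma\ge1$ we have $a-a^\gamma\le(\gamma-1)(1-a)$, and therefore
$$\beta_X(a^\gamma)\le\big(1+(\gamma-1)e^{2B}\big)\beta_X(a),\qquad 0\le a\le1.\tag{2}$$
So a sensor can raise its Type I error probability to a power at a small Type II cost. The next lemma carries this margin through a fusion step. It extends the reliability inequality $P_{p^\gamma}(A)\le P_p(A)^\gamma$ for increasing events [18, Ch. 2].

**Lemma 1.** Let $Y=(Y_1,\dots,Y_d)$ and $\hat Y=(\hat Y_1,\dots,\hat Y_d)$ each have conditionally independent components. Let $\gamma\ge1$ and $\zeta_i,\eta_i\ge0$. Suppose that $\beta_{\hat Y_i}(e^{\zeta_i}a^\gamma)\le e^{\eta_i}\beta_{Y_i}(a)$ at every breakpoint $a$ of $Y_i$. Then
$$\beta_{\hat Y}\big(e^{\sum_i\zeta_i}a^\gamma\big)\le\gamma\,e^{\sum_i\eta_i}\beta_Y(a)\qquad\text{for all }a\in[0,1].$$

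*Proof.* Let $L_i=L_{Y_i}$, and let $U_i$ be the randomized $p$-value of $L_{\hat Y_i}$. Let $\hat L_i$ be the largest value $t$ of $L_i$ for which $U_i\le e^{\zeta_i}\mathbb P_0(L_i\ge t)^\gamma$. The smallest value always qualifies. For every value $t$ of $L_i$,
$$\mathbb P_0(\hat L_i\ge t)\le e^{\zeta_i}\mathbb P_0(L_i\ge t)^\gamma,\qquad \mathbb P_1(\hat L_i<t)\le e^{\eta_i}\mathbb P_1(L_i<t).$$

A nonnegative nondecreasing function $\phi$ of one variable is a nonnegative combination of indicators of upper sets. The first bound and Minkowski's inequality thus give
$$\mathbb E_0[\phi(\hat L_i)^\gamma]\le e^{\zeta_i}(\mathbb E_0\phi(L_i))^\gamma.$$
In the same way, the second bound gives $\mathbb E_1\psi(\hat L_i)\le e^{\eta_i}\mathbb E_1\psi(L_i)$ for nonnegative nonincreasing $\psi$.

An optimal test of size $a$ based on $Y$ declares $H_1$ with a probability $\phi(L_1,\dots,L_d)$ that is nondecreasing in each argument. Based on $\hat Y$, declare $H_1$ with probability $\phi(\hat L_1,\dots,\hat L_d)^\gamma$. Apply the two inequalities one coordinate at a time, and use $1-\phi^\gamma\le\gamma(1-\phi)$. The two error probabilities are then at most $e^{\sum_i\zeta_i}a^\gamma$ and $\gamma e^{\sum_i\eta_i}\beta_Y(a)$. $\blacksquare$

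### B. Covering Sums of Independent Variables

We say that $S'$ *$(x,\zeta)$-covers* $S$ if
$$\mathbb P_0(S'\ge t+x)\le e^\zeta\,\mathbb P_0(S\ge t)\qquad\text{for all }t.$$
The parameters add when covers are composed. By conditioning, they also add when independent statistics are summed. A cover satisfies $S'^\downarrow(e^\zeta u)\le S^\downarrow(u)+x$ for $0<u\le e^{-\zeta}$, so that
$$I_{S'}(e^\zeta a)\le e^{x+\zeta}I_S(a).\tag{3}$$

Call $S$ an *$x$-sum* if it is a finite sum of independent finite-valued variables, each confined to an interval of length $x$. The tail of such a sum is log-concave up to a shift by $x$, however many terms there are.

**Lemma 2.** Let $S$ be an $x$-sum, and let $\bar F(t)=\mathbb P_0(S\ge t)$. If $t=(y+z)/2$, then $\bar F(y)\bar F(z)\le\bar F(t-x)\bar F(t)$.

It follows that there are few essentially different tails.

**Lemma 3.** Consider a family of $x$-sums that take values in a common interval of length $V$, each value having $\mathbb P_0$-probability at least $e^{-A}$. If $0<\zeta\le A/2$, the family can be split into $2^{O(V/x+\log(A/\zeta))}$ classes so that members of the same class $(4x,\zeta)$-cover each other.

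Both lemmas are proved in the Appendix.

## V. Near-Optimal Strategies

### A. Properties of Trees

Order each set $\partial v$ by decreasing subtree size, and let $r_u\in\{1,\dots,d_v\}$ be the *rank* of $u\in\partial v$. Since $r_un_u\le n_v$, the product of the ranks along a path to the root is at most $n$. Put $\ell=\lceil\log_2n\rceil$ and
$$\theta_u=\begin{cases}\epsilon/n,&r_u=1,\\ \epsilon/\ell,&r_u>1,\end{cases}\qquad\quad W_v=\sum_{u\in\partial v}n_u\log_2r_u.$$
A path has at most $\ell$ nodes of rank greater than one, so the $\theta_u$ on it sum to at most $2\epsilon$. Summing over the $n$ paths to the root gives
$$\sum_{u\ne f}\theta_un_u\le2\epsilon n,\qquad\sum_vW_v\le n\ell.\tag{4}$$

### B. The Algorithm

Let $\zeta=\log(1+\epsilon^2/(2n))$. Let $K$ be the least integer with $K\log_2K\ge\ell/\epsilon$. Choose an integer $\kappa_0=O(n+\log(1/\epsilon))$ with $2^{-\kappa_0}\le\zeta\epsilon e^{-Bn}$.

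For $v\ne f$, the grid $G_v$ consists of $0$, $1$, and those numbers $\exp(-\zeta(1+\theta_v)^j)$, $j\ge0$, that exceed $\epsilon e^{-Bn}$, each rounded up to a multiple of $2^{-\kappa_0}$. It has $O(\theta_v^{-1}\log(n/\epsilon))$ points. For every $p\in(\epsilon e^{-Bn},1]$, some $g\in G_v$ satisfies
$$p\le g\le e^\zeta p^{1/(1+\theta_v)}.\tag{5}$$

The *score* of an observation or message $Y$ is a multiple of $\epsilon$ in $[L_Y,L_Y+2\epsilon]$, fixed as a function of $Y$.

Starting at the leaves, the algorithm builds for each $v\ne f$ a list $\mathcal L_v$ of strategies for the subtree rooted at $v$. A *selection* for a set $I\subseteq\partial v$ picks one entry of $\mathcal L_u$ for each $u\in I$. Its *sum* is the sum of the scores of the resulting messages. Node $v$ is processed as follows.

1. **Blocks.** Block 0 consists of the predecessors of rank at most $2K$. For $i\ge1$, block $i$ consists of those with rank in $((i+1)K,(i+2)K]$. List all selections for each block.

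2. **Merging.** To merge two disjoint sets with union $I$, form all pairs from their two lists. Scan these selections, discarding any whose sum is $(4x_I,\zeta)$-covered by the sum of one already kept, where
$$x_I=\frac\epsilon\ell\sum_{u\in I}n_u+(2B+1)\max_{u\in I}n_u.$$
For $j\ge0$, let batch $j$ consist of the blocks $2^j\le i<2^{j+1}$. Merge the blocks of each batch along a balanced binary tree. Then merge the batches one at a time, beginning with the last. Block 0 takes no part.

3. **Candidates.** A *candidate* combines any selection for block 0 with a surviving selection for the other blocks. Its *statistic* $S$ is the sum of all its message scores and the score of $X_v$.

4. **Messages.** If $v\ne f$, take every candidate and every $g_1\le\dots\le g_{m-1}$ in $G_v$. Let $v$ send $1+\#\{j:U_S\le g_j\}$, and compute $b_j=\mathbb P_1(U_S>g_j)$. Add this strategy to $\mathcal L_v$, unless an earlier entry with the same $(g_j)$ has $b_j'\le(1+\theta_v)^{n_v}b_j$ for all $j$.

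At the root, choose the candidate that minimizes $\mathbb P_1(U_S>\alpha)$, and declare $H_1$ when $U_S\le\alpha$. The Type I error probability is exactly $\alpha$.

**Proposition 1.** The algorithm runs in time $N^{O(1/\epsilon)}$, and its Type II error probability is at most $e^{O(\epsilon n)}\beta^*(T,\alpha)$.

### C. Proof of Proposition 1

*Running time.* In Step 4, $b_j$ is within a factor $e^{Bn_v}$ of $1-g_j$. Hence $O(1/\theta_v)^{m-1}$ entries are kept for each $(g_j)$, and
$$|\mathcal L_v|\le\big(C\theta_v^{-2}\log(n/\epsilon)\big)^{m-1}.\tag{6}$$
This is always polynomial in $n/\epsilon$. When $r_v>1$ it is $K^{O(1)}$, because $\ell/\epsilon\le K^2$. Since $K\log K=O(\ell/\epsilon)$, each block has $2^{O(\ell/\epsilon)}$ selections.

The score of a message from $u$ lies in a fixed interval of length $(2B+1)n_u$. The $\mathbb P_0$-probabilities of that message are multiples of $2^{-\kappa_0}$. Lemma 3 therefore applies to each merge, with $x=x_I$, $V/x=O(\ell/\epsilon)$ and $A=n\kappa_0$. The sums that are kept lie in distinct classes, so there are $2^{O(\ell/\epsilon)}$ of them.

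Each statistic takes $O(n/\epsilon)$ values, and its two laws are computed exactly by convolution. The randomization probabilities at a node depend only on grid points and on $\mathbb P_0$-probabilities of its inputs, so they have polynomial length. All other probabilities are multilinear in the nodes' transition probabilities and observation laws, and thus also have polynomial length. The time bound follows.

*Loss from merging.* A predecessor $u$ in batch $j$ has $r_u>2^{j+1}$. It takes part in at most $2j+1\le2\log_2r_u$ merges. The first terms of the $x_I$ at $v$ therefore sum to at most $2\epsilon W_v/\ell$.

For the second terms, let $\nu_i$ be the largest subtree size in block $i$. At most $2^j$ merges have their first block in batch $j$. Moreover, $K\nu_i$ is at most the total size of the predecessors with ranks in $(iK,(i+1)K]$. Hence
$$\sum_{\text{merges }I}\max_{u\in I}n_u\le\sum_j2^j\nu_{2^j}\le2\sum_{i\ge1}\nu_i\le\frac2K\sum_{u\in\partial v:\,r_u>K}n_u\le\frac{2W_v}{K\log_2K}\le\frac{2\epsilon W_v}\ell.$$
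There are at most $d_v$ merges. Thus, for every selection for $\partial v$,
$$\text{its statistic is }\big(C\epsilon W_v/\ell,\ d_v\zeta\big)\text{-covered by the statistic of some candidate.}\tag{7}$$

*Comparison with an arbitrary strategy.* Fix any strategy that meets the Type I constraint, with inputs $Z_v$ and messages $Y_v$. Set $\gamma_f=1+\epsilon$, and $\gamma_u=(1+\theta_u)\gamma_v$ for $u\in\partial v$. Then $1\le\gamma_v\le e^{3\epsilon}$ for all $v$. With $\theta_f=0$ and $C$ large enough, define
$$\eta_v=\sum_{u\in\partial v}\eta_u+C\epsilon(1+d_v+W_v/\ell)+\theta_vn_v.$$
By (4), $\eta_f=O(\epsilon n)$.

We claim that, for every $v$ and $u\in\partial v$, some entry of $\mathcal L_u$ has a message $\hat Y_u$ with
$$\beta_{\hat Y_u}\big(e^{(2n_u-1)\zeta}a^{\gamma_v}\big)\le e^{\eta_u}\beta_{Y_u}(a)\quad\text{at every breakpoint }a\text{ of }Y_u.\tag{8}$$

Suppose that (8) holds for all $u\in\partial v$, as it does vacuously at a leaf. Apply Lemma 1 with $\gamma=\gamma_v$ to these messages and to $X_v$, using (2) for the latter. Pass to the statistic of this selection by (1), and then to a candidate by (7) and (3). A second use of (1) shows that the statistic $S$ of this candidate satisfies
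$$\mathbb P_1\big(U_S>e^{(2n_v-2)\zeta}a^{\gamma_v}\big)\le\exp\Big(\sum_{u\in\partial v}\eta_u+O(\epsilon)(1+d_v+W_v/\ell)\Big)\beta_{Z_v}(a)\tag{9}$$
for all $a\in[0,1]$. Here we used $\sum_{u\in\partial v}(2n_u-1)+d_v=2n_v-2$.

Let $v\ne f$. For each breakpoint $a<1$ of $Y_v$, put $p=\min\{1,e^{(2n_v-2)\zeta}a^{\gamma_v}\}$. If $p>\epsilon e^{-Bn}$, choose $g$ as in (5). Otherwise choose $g=0$, and note that $\mathbb P_1(U_S\le p)\le e^{Bn}p\le\epsilon$. In both cases,
$$g\le e^{(2n_v-1)\zeta}a^{\gamma_v/(1+\theta_v)},\qquad\mathbb P_1(U_S>g)\le\frac{\mathbb P_1(U_S>p)}{1-\epsilon}.$$

There are at most $m-1$ such values $g$, so Step 4 examines a message that uses all of them. That message, or the entry that displaces it, satisfies
$$\beta_{\hat Y_v}(g)\le e^{\theta_vn_v}\,\mathbb P_1(U_S>g)$$
for each of these values. Since $\beta_{Z_v}\le\beta_{Y_v}$, inequality (9) now gives (8) for $v$ at its breakpoints $a<1$. At $a=1$, both sides of (8) vanish. This completes the induction.

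Finally, take $v=f$ and $a=\alpha$ in (9). Since $e^{2n\zeta}\alpha^\epsilon\le e^{\epsilon^2}(1-\epsilon)^\epsilon\le1$, we obtain
$$\mathbb P_1(U_S>\alpha)\le e^{\eta_f}\beta_{Z_f}(\alpha).$$
The quantity $\beta_{Z_f}(\alpha)$ is at most the Type II error probability of the strategy we fixed. $\blacksquare$

### D. Bounded Degree and the Bayesian Criterion

Dividing $\epsilon$ by a constant in Proposition 1 gives the Neyman-Pearson statement of Theorem 1, part 1.

If the degrees are bounded, run the algorithm with $\epsilon/(Cn)$ in place of $\epsilon$, and put all predecessors in block 0. The error analysis is unchanged. By (6), the running time is polynomial in $N$ and $1/\epsilon$.

For the Bayesian criterion, run the algorithm for $\alpha=(1-\epsilon)^j$, $j=1,2,\dots$, until $\alpha<\epsilon e^{-Bn}$. Return the best of these strategies and of the two constant decisions. Let $\alpha^*$ be the Type I error probability of a Bayesian optimum.

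- If $\alpha^*>1-\epsilon$, always declaring $H_1$ is optimal within a factor $1/(1-\epsilon)$.
- If $\alpha^*<\epsilon e^{-Bn}$, the Type II error probability exceeds $1-\epsilon$, and the same is true of always declaring $H_0$.
- Otherwise, one of the values of $\alpha$ lies in $[\alpha^*,\alpha^*/(1-\epsilon)]$.

The reduction therefore costs a factor of at most $1/(1-\epsilon)$. This completes parts 1 and 2 of Theorem 1. It also shows that parts 2 and 3 of Theorem 2 carry over from $P_e^*$ to $\beta^*$.

### E. The Parallel Configuration

Here a selection assigns an LLRQ to each leaf, and each leaf has polynomially many choices. Let $L_1,\dots,L_n$ be the log-likelihood ratios of the messages and of $X_f$, and put
$$L=\log(\pi_1/\pi_0)+\sum_iL_i.$$
We may assume $|\log(\pi_1/\pi_0)|\le Bn$, since otherwise a constant decision is optimal. With optimal fusion, the error probability is $R=\pi_0\mathbb E_0\min\{1,e^L\}$.

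If the terms of $L$ are rounded to multiples of $\epsilon/n$ before the sign test, the error probability is at most $e^{O(\epsilon)}R$, and it can be computed exactly by convolution. It is therefore enough to produce a list of polynomial length that contains a selection with $R\le(1+O(\epsilon))P_e^*$.

For $s\in(0,1)$, let $M=\mathbb E_0e^{sL}$ and $d\mathbb P_s=M^{-1}e^{sL}d\mathbb P_0$. The $L_i$ remain independent under $\mathbb P_s$. Let $\mu$ and $\sigma^2$ be the mean and variance of $L$ under $\mathbb P_s$, and define
$$\varphi_i(t)=\mathbb E_se^{\mathrm it(L_i-\mathbb E_sL_i)},\qquad\varphi=\prod_i\varphi_i,\qquad D=\sum_i\big(1-|\varphi_i|^2\big).$$
A bounded number of these quantities determines $R$ to a small *relative* error.

**Lemma 4.** For every selection there are $s\in(0,1)$ and a set $\mathcal T\subset[-3/\epsilon,3/\epsilon]$ of $O(\epsilon^{-6})$ points, all on a fixed grid of mesh $c\epsilon^4/n^2$, with the following property. Suppose that a second selection matches each of
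$$\log M,\quad\mu,\quad\sigma^2,\quad D'(t),\quad\varphi(t)\qquad(t\in\mathcal T)\tag{10}$$
within $\epsilon^4$. Then its value of $R$ is at most $1+O(\epsilon)$ times that of the first.

The proof is in the Appendix. The algorithm tries all of the polynomially many choices of $s$ and $\mathcal T$. Each quantity in (10) is either a sum of bounded per-sensor terms, apart from a fixed term due to the priors, or a product of per-sensor terms of modulus at most one.

Add the sensors one at a time. After each addition, keep one partial selection for each cell of side $\epsilon^4/(4n)$ in the space of these partial sums and products. For fixed $\epsilon$ there are polynomially many cells. Errors are not amplified by later additions or multiplications, so every selection is matched within $\epsilon^4$ by one that survives. Applying Lemma 4 to an optimal selection proves part 3 of Theorem 1.

## VI. Limits of Approximation

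We reduce from Independent Set [20]: given a graph on $k$ vertices and an integer $2\le r\le k$, is there an independent set of size $r$? We take $k$ large, and put
$$\delta=k^{-12},\qquad\kappa=k^{-33},\qquad\tau=2^{-33}.$$
A sensor *fires* when it sends a 1. We first build sensors whose quantizers all have the same $\chi^2$-divergence. We then add sensors that make the error probability depend only on this divergence and on a small penalty for edges, up to negligible terms.

### A. Encoding a Graph

By the prime number theorem, $[3k^2,4k^2]$ contains $k$ primes. Dividing them by $k^2$ gives $x_1,\dots,x_k\in[3,4]$ whose products $x_ix_j$, $i\le j$, are at least $k^{-4}$ apart. The points
$$p_i=\frac\delta{\delta+(x_i-1)^2},\qquad q_i=x_ip_i$$
lie on the strictly concave curve $q=p+\sqrt{\delta p(1-p)}$. They satisfy $\delta/10\le p_i\le q_i\le\delta$.

Take $r$ i.i.d. *vertex sensors* built from these points as in Section III-A. Their likelihood ratios lie in $[1-\delta,4]$. Choosing an LLRQ amounts to choosing a vertex $i$. The likelihood ratio of the message is then $x_i$ if the sensor fires, and lies in $[1-\delta,1]$ otherwise. Its second moment under $H_0$ is $1+\delta$ for every $i$.

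Let $U$ be the likelihood ratio of all $r$ messages. Whatever vertices are chosen,
$$U\ge\tfrac12,\qquad\mathbb E_0U=1,\qquad\mathbb E_0U^2=(1+\delta)^r.$$
The event $U>20$ requires three firings. Since $p_ix_i^2\le3\delta$,
$$\mathbb E_0[U^2;U>20]\le\binom r3(3\delta)^3(1+\delta)^r=O(\kappa).$$
With $A=360+(1+\delta)^r$, it follows that
$$\mathbb E_0\big[((20-U)^+)^2\big]=A+O(\kappa).\tag{11}$$

Call a pair $i\le j$ *bad* if $i=j$ or $ij$ is an edge. With $w=k^{-4}/4$, let
$$\psi(u)=\frac{w^2}4\sum_{(i,j)\text{ bad}}\bigg[\Big(1-\frac{(u-x_ix_j)^2}{w^2}\Big)^{+}\bigg]^2.$$
The summands have disjoint supports inside $(8,17)$, so $\psi(U)=0$ unless exactly two sensors fire. If those two have chosen $i$ and $j$, then $|U-x_ix_j|\le16k\delta\le w/2$. In that case $\psi(U)\ge w^2/8$ if the pair is bad, and $\psi(U)=0$ if it is not. Hence
$$\mathbb E_0\psi(U)\ \begin{cases}=0,&\text{if the choices form an independent set of size }r,\\ \ge ck^{-32},&\text{otherwise.}\end{cases}\tag{12}$$

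The function $((20-u)^+)^2-\psi(u)$ is continuously differentiable, with second derivative in $[0,4]$ almost everywhere. Let $F$ be its piecewise linear interpolant on a grid of mesh $k^{-17}$. By convexity, for $u\ge1/2$,
$$F(u)=\sum_lc_l(t_l-u)^+,\qquad c_l>0,\quad\sum_lc_l\le40,\quad t_l\in[\tfrac12,20],$$
with $O(k^{17})$ terms. The interpolation error is $O(k^{-34})$, so (11) gives
$$\mathbb E_0F(U)=A-\mathbb E_0\psi(U)+O(\kappa).\tag{13}$$

For each $l$, add an *auxiliary sensor* with a binary observation, which it forwards without loss of optimality. It fires with probability $\kappa c_lt_l$ under $H_0$ and $\kappa c_l\tau$ under $H_1$. All likelihood ratios are within $e^{\pm27}$.

Let $\Lambda$ be the likelihood ratio of all vertex and auxiliary messages. If no auxiliary sensor fires, then $\Lambda\ge U>\tau$. Two or more fire with probability $O(\kappa^2)$. Sensor $l$ alone fires with $\mathbb P_0$-probability $\kappa c_lt_l(1+O(\kappa))$, and then $\Lambda=(\tau U/t_l)(1+O(\kappa))$. Therefore
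$$\mathbb E_0(\tau-\Lambda)^+=\kappa\tau\,\mathbb E_0F(U)+O(\kappa^2).$$
Let $\Gamma$ be the maximum of the left side over the choices of the vertex sensors. By (12) and (13),
$$\Gamma\ \begin{cases}\ge\kappa\tau A-O(k^{-66}),&\text{if there is an independent set of size }r,\\ \le\kappa\tau A-ck^{-65},&\text{otherwise.}\end{cases}\tag{14}$$

### B. Hardness for the Parallel Configuration

**Proposition 2.** For some constant $d$, it is NP-hard to approximate $P_e^*$ for the parallel configuration within an additive error $N^{-d}$.

*Proof.* Connect the sensors above to a fusion center, and let $\pi_0/\pi_1=\tau$. With optimal fusion, the error probability is $\pi_1\mathbb E_0\min\{\tau,\Lambda\}$. Hence $P_e^*=\pi_1(\tau-\Gamma)$. The instance is built in time polynomial in $k$, and (14) gives a gap of order $k^{-65}$. $\blacksquare$

Since $P_e^*\le1$, part 2 of Theorem 2 follows.

### C. Hardness for Trees of Height Two

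A second level turns this small gap into a gap in the error exponent.

**Proposition 3.** For every $\eta>0$, it is NP-hard to approximate $P_e^*$ on trees of height two within a factor $\exp(n^{1-\eta})$.

*Proof.* Attach the sensors of Section VI-A to a relay. Attach one more leaf, whose binary observation differs from the true hypothesis with probability $p_0=\tau/(1+\tau)$. This subtree has $n_0=O(k^{17})$ nodes.

Let $(a,b)$ be the Type I and Type II error probabilities of the relay's bit, labeled so that $a+b\le1$. For fixed LLRQs at the leaves, conditioning on the new leaf shows that the least value of $\lambda a+b$ is
$$p_0\Big[1+\lambda-\mathbb E_0(\Lambda-\lambda/\tau)^+-\tau^{-1}\mathbb E_0(\lambda\tau-\Lambda)^+\Big].$$

Take $\lambda\in\{2^{-22},1,2^{22}\}$. Since $\Lambda\le2U$, the event $\Lambda>2^{11}$ requires six vertex sensors to fire. The first expectation is thus at most $\mathbb P_1(\Lambda>2^{11})\le(k\delta)^6=\kappa^2$. The second expectation is $O(\kappa)$, since its integrand vanishes unless an auxiliary sensor fires. Consequently, every strategy for the subtree satisfies
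$$a+b\ge R_1,\qquad2^{22}a+b\ge b_0,\qquad a+2^{22}b\ge b_0,\tag{15}$$
where
$$R_1=2p_0-(p_0/\tau)\Gamma-O(\kappa^2),\qquad b_0=(1+2^{22})p_0-O(\kappa)>2^{-12}.$$
Some strategy attains $a+b=R_1$. By (15), its point $(a,b)$ is within $O(\kappa)$ of $(p_0,p_0)$.

Consider the Chernoff coefficient
$$\Phi(a,b)=\inf_{0<s<1}\big\{a^{1-s}(1-b)^s+(1-a)^{1-s}b^s\big\}.$$
It is symmetric and concave, with $\Phi(0,b)=b$ and $\Phi(p_0,p_0)<2^{-15}$. Near $(p_0,p_0)$ the minimizer is interior and nondegenerate, so $\Phi$ is smooth there. Within distance $O(\kappa)$ of that point,
$$\Phi(a,b)=\Phi(p_0,p_0)+c_1(a+b-2p_0)+O(\kappa^2),\qquad c_1=\tfrac12(\tau^{-1/2}-\tau^{1/2})>0.$$

The constraints (15), together with $a,b\ge0$ and $a+b\le1$, define a polygon, on which $\Phi$ is minimized at a vertex. Each vertex either lies on an axis, where $\Phi\ge b_0$, or lies within $O(\kappa)$ of $(p_0,p_0)$. The least value of $\Phi$ over all strategies is therefore
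$$\Phi^*=\Phi(p_0,p_0)-c_1(p_0/\tau)\Gamma+O(\kappa^2).\tag{16}$$

Now attach $J$ copies of the subtree to a fusion center, with equal priors. The Chernoff bound gives $P_e^*\le\frac12(\Phi^*)^J$.

For a lower bound, fix any strategy and let $L$ be the log-likelihood ratio of the $J$ bits. Let $s\in[0,1]$ minimize $M(s)=\mathbb E_0e^{sL}$. Then $M(s)\ge(\Phi^*)^J$. Under the tilted measure, $L$ has standard deviation $\sigma\le Bn_0\sqrt J$. Its mean is nonpositive if $s>0$ and nonnegative if $s<1$. By Jensen's inequality, the error probability is at least
$$\tfrac12\mathbb E_0\min\{1,e^L\}=\tfrac12M(s)\,\mathbb E_se^{-sL^+-(1-s)L^-}\ge\tfrac12(\Phi^*)^Je^{-\sigma}.$$

Thus $\log P_e^*=J\log\Phi^*+O(k^{17}\sqrt J)$. By (14) and (16), the values of $\log P_e^*$ in the two cases are separated by at least $cJk^{-65}-O(k^{17}\sqrt J)$. The tree has $n=O(k^{17}J)$ nodes. If $J$ is a sufficiently large fixed power of $k$, the separation exceeds $2n^{1-\eta}$. $\blacksquare$

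## VII. Conclusion

For conditionally independent sensors with bounded likelihood ratios, the optimal error exponent of any tree can be computed and approached in polynomial time. A substantially finer guarantee for all trees would imply P = NP. Architecture decides what more can be done: bounded degree permits a fully polynomial scheme, the Bayesian parallel configuration permits only a polynomial one, and height two permits neither.

The results have limits. The degrees of the polynomials are large, so the algorithms establish tractability and are not meant for direct use. They give no closed form for the exponent. When the error decays subexponentially and the degrees are unbounded, they do not identify the rate.

We also leave open unbounded likelihood ratios, alphabets that grow with $n$, and more than two hypotheses. Finally, we do not know whether the parallel configuration with identical sensors admits a fully polynomial scheme.

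## Appendix

### A. Proof of Lemma 2

We use a reflection argument. We may assume $y<z$, and we put $d=(z-y)/2$. Let $S=\sum_i\xi_i$, and let $S'=\sum_i\xi_i'$ be an independent copy. The event $\{S\ge z,\,S'\ge y\}$ has probability $\bar F(y)\bar F(z)$. Its part with $S'\ge t-x$ has probability at most $\bar F(z)\bar F(t-x)$.

On the remaining part, $S-S'>d$. Let $j$ be the first index at which $\sum_{i\le j}(\xi_i-\xi_i')\ge d$. This partial sum is less than $d+x$. Exchange $\xi_i$ and $\xi_i'$ for all $i\le j$. After the exchange,
$$S\ge t-x,\qquad t\le S'<z.$$
The exchange preserves the probability of each outcome. It is injective, because $j$ is the first index at which the new partial sum is at most $-d$. The remaining part therefore has probability at most $\bar F(t-x)(\bar F(t)-\bar F(z))$. Adding the two bounds proves the lemma. $\blacksquare$

### B. Proof of Lemma 3

For a member $S$ of the family, let $q(a)=S^\downarrow(e^{-a})$, $a\ge0$. This function is bounded, nondecreasing, and constant on $[A,\infty)$. Lemma 2, with $y=q(a)$ and $z=q(a')$, gives $\bar F(t-x)^2\ge e^{-a-a'}$. Hence
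$$q\Big(\frac{a+a'}2\Big)\ge\frac{q(a)+q(a')}2-x.$$

We pass to a concave function by a standard argument (cf. [19]). For fixed $a,a'$, let
$$e(\lambda)=(1-\lambda)q(a)+\lambda q(a')-q\big((1-\lambda)a+\lambda a'\big).$$
For $\lambda\le1/2$, the midpoint inequality gives $e(\lambda)\le e(2\lambda)/2+x$, and a symmetric bound holds for $\lambda\ge1/2$. Thus $\sup e\le2x$. The least concave majorant $g$ of $q$ therefore satisfies $q\le g\le q+2x$. It is nondecreasing, is constant on $[A,\infty)$, and takes values in the same interval as $q$.

Let $a_j=2^j\zeta$ and $J=\lceil\log_2(A/\zeta)\rceil$. For $0\le j<J$, divide $[a_j,a_{j+1}]$ into
$$k_j=1+\big\lfloor2\big(g(a_j)-g(a_{j-1})\big)/x\big\rfloor$$
equal parts. By concavity, $g$ increases by at most $x$ on each part. Also, $\sum_jk_j\le J+2V/x$.

Classify $S$ by the sequence $(k_j)$ and by the values of $\lfloor g/x\rfloor$ at all division points. The former is a sequence of positive integers with sum at most $J+2V/x$. The latter is a nondecreasing sequence of length at most $J+2V/x+1$, with at most $V/x+2$ possible values. There are thus $2^{O(J+V/x)}$ classes.

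If $S$ and $\tilde S$ are in the same class, then $|g-\tilde g|\le2x$ on $[\zeta,\infty)$. So, for all $a\ge0$,
$$\tilde q(a)\le\tilde g(a+\zeta)\le q(a+\zeta)+4x.$$
If $\mathbb P_0(\tilde S\ge t+4x)=e^{-a}>0$, then $\tilde q(a)\ge t+4x$. Hence $q(a+\zeta)\ge t$, which means that $\mathbb P_0(S\ge t)\ge e^{-a-\zeta}$. $\blacksquare$

### C. Proof of Lemma 4

*Choice of $s$.* The function $h(x)=s(1-s)\min\{e^{-sx},e^{(1-s)x}\}$ is a probability density with mean $\nu=1/s-1/(1-s)$, and $\log h$ is 1-Lipschitz. By a change of measure and Fourier inversion,
$$R=\frac{\pi_0M}{s(1-s)}\,\mathbb E_sh(L),\qquad\mathbb E_sh(L)=\frac1{2\pi}\int e^{\mathrm it\mu}\varphi(t)k(t)\,dt,\tag{17}$$
where $k(t)=s(1-s)/\big((s+\mathrm it)(1-s-\mathrm it)\big)$.

As a function of $s$, $\mu-\nu$ increases from $-\infty$ to $\infty$. Since $|\mu|\le2Bn$, its zero is at distance at least $c/n$ from 0 and 1, and its derivative near the zero is $O(n^2)$. Some grid point $s$ therefore has $|\mu-\nu|\le1$. By exchanging the hypotheses, we may assume $s\le1/2$. Put
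$$\omega=1+\sigma,\qquad\rho=\min\{s,1/\omega\}.$$

*A lower bound.* There is a constant $A$ such that
$$\mathbb P_s(|L-x|\le A)\ge c/\omega\qquad\text{whenever }|x-\mu|\le2\omega.$$
Indeed, by the Berry-Esseen theorem [21], the distribution function of $L$ differs from the normal one with the same mean and variance by $O(B/\sigma)$. This gives the bound for a large enough $A$ once $\sigma$ exceeds a constant. For smaller $\sigma$, enlarge $A$ and use Chebyshev's inequality.

Since $\log h$ is 1-Lipschitz, $h(L)\ge c\int_{|x-L|\le A}h(x)\,dx$. Moreover, $h\ge cs$ on $[\nu,\nu+\min\{\omega,1/s\}]$, and this interval lies within $2\omega$ of $\mu$. Hence
$$\mathbb E_sh(L)\ge\frac c\omega\int_{|x-\mu|\le2\omega}h(x)\,dx\ge c\rho.\tag{18}$$

*Locating the peaks of $\varphi$.* Partition the line into intervals $I$ of length $1/(4B)$. For any selection and any $t_0\in I$, we claim that
$$D'(t_0)(t-t_0)\ge-2\ \text{ on }I\quad\Longrightarrow\quad D(t)\ge\tfrac12\sigma^2(t-t_0)^2-2\ \text{ on }I.\tag{19}$$

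To see this, let $V_i$ be the difference of two independent copies of $L_i$ under $\mathbb P_s$. Then
$$D(t)=\sum_i\mathbb E(1-\cos tV_i)=\tfrac12\sum_i\mathbb E|1-e^{\mathrm itV_i}|^2,$$
with $|V_i|\le2B$ and $\sum_i\mathbb EV_i^2=2\sigma^2$. It follows that $\sqrt D$ is $\sigma$-Lipschitz, and that $D''\ge2\sigma^2-4B^2D$.

If $D\le\sigma^2/(4B^2)$ throughout $I$, then $D''\ge\sigma^2$ there, and Taylor's theorem gives (19). Otherwise, the Lipschitz bound gives $\sqrt D\ge\sigma/(4B)$ throughout $I$, and (19) holds again.

*Choice of $\mathcal T$.* The premise of (19) holds, with 0 in place of $-2$, at a minimizer of $D$ on $I$. Both $D'$ and $D''$ are $O(n)$. Thus each $I$ that meets $[-1/\epsilon,1/\epsilon]$ contains a grid point $t_I$ with $D'(t_I)(t-t_I)\ge-1$ on $I$. Let $\mathcal T$ consist of these points, together with an $(\epsilon^4/\omega)$-net of grid points for each interval $|t-t_I|\le1/(\epsilon\omega)$. Then $|\mathcal T|=O(\epsilon^{-6})$.

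*Comparison.* Mark the second selection with hats, and put $\Delta=|\varphi-\hat\varphi|$. Both variances lie in $[\omega^2/2-2,\ \omega^2]$. Hence $\varphi$ and $\hat\varphi$ are $\omega$-Lipschitz, and $\Delta(t)\le\min\{2,\omega^2t^2\}$. Also,
$$|k(t)|\le\min\{1,s/|t|\}\min\{1,1/|t|\}.$$
Treating $|t|\le1$ and $|t|>1$ separately gives $\sqrt\Delta\,|k|\le3\omega\rho/(1+t^2)$. Therefore
$$\int\Delta|k|\,dt\le3\rho\int\frac{\omega\sqrt{\Delta(t)}}{1+t^2}\,dt.\tag{20}$$

We have $|\varphi|\le e^{-D/2}$, and similarly for $\hat\varphi$. By (19), on each $I$, each of $|\varphi|^{1/2}$ and $|\hat\varphi|^{1/2}$ is at most $C\exp(-\omega^2(t-t_0)^2/16)$, where $t_0$ minimizes $D$ or $\hat D$, respectively. So $\int_I\omega\sqrt\Delta\,dt\le C$ for every $I$. The intervals that miss $[-1/\epsilon,1/\epsilon]$ thus contribute $O(\epsilon)$ to the integral on the right of (20).

On each of the other intervals, $D'(t_I)$ is matched, so (19) applies to both selections with $t_0=t_I$. The region $|t-t_I|>1/(\epsilon\omega)$ then contributes $O(\epsilon)$ to $\int_I\omega\sqrt\Delta\,dt$. In the rest of $I$, matching on the net gives $\Delta\le3\epsilon^4$, and the contribution is again $O(\epsilon)$. The weights $1/(1+t^2)$ are summable over the intervals, so the left side of (20) is $O(\epsilon\rho)$.

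By (17) and (18),
$$\hat{\mathbb E}_s\,h(\hat L-\hat\mu+\mu)\le(1+O(\epsilon))\,\mathbb E_sh(L).$$
Removing the shift $\mu-\hat\mu$ and replacing $M$ by $\hat M$ each cost a factor of at most $e^{\epsilon^4}$. Hence $\hat R\le(1+O(\epsilon))R$. $\blacksquare$
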